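\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Flock Profiles for Quasi-Morse potentials:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flocks in attractive-repulsive swarming models are described by densities whose potential is constant on their support. For the Quasi-Morse potential, Carrillo, Huang and Martin found the biologically relevant parameters for which a radial flock profile exists in two and three dimensions, and proved uniqueness in three. We give a short proof of their results which evaluates no convolution integral and treats all dimensions at once. The integral equation is replaced by an ordinary differential equation with two boundary conditions. One energy inequality then excludes both the remaining parameters and all oscillating solutions. The argument also proves uniqueness in two dimensions, which they left open.
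\end{abstract}

\section{Introduction}

Groups of animals often travel with a common velocity while keeping a fixed shape. A standard model for this behaviour \cite{LRC,DCBC} combines self-propulsion and friction with a radial potential $W$ that repels nearby individuals and attracts distant ones:
\[
\frac{dx_i}{dt}=v_i,\qquad
\frac{dv_i}{dt}=(\alpha-\beta|v_i|^2)v_i-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j),
\qquad x_i,v_i\in\mathbb R^n .
\]
In the continuum limit, a density $\rho$ translates rigidly at speed $\sqrt{\alpha/\beta}$ when the force $-\nabla W\star\rho$ vanishes on its support. We study such densities in the class used in \cite{CHM}. Throughout, $B_R$ is the closed ball of radius $R>0$ centred at the origin, and radial functions are identified with functions of $r=|x|$.

\begin{definition}[Flock profile]
A \emph{flock profile} for $W$ is a radial probability density $\rho$ whose support is a ball $B_R$, which is continuous on $B_R$, and for which
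\begin{equation}\label{eq:flock}
W\star\rho=D\quad\text{on }B_R
\end{equation}
with a constant $D$.
\end{definition}

Continuity is required only on the support. The profiles in \cite{CHM}, like those below, jump to zero across its boundary.

Equation \eqref{eq:flock} is understood for few potentials. Variational methods give compactly supported energy minimizers under general hypotheses \cite{CCP}, but do not identify their support. For Newtonian repulsion with power-law attraction, existence and uniqueness on a ball follow from an eigenvalue problem \cite{FH}. Bernoff and Topaz \cite{BT} solved the one-dimensional Morse case by differentiating the integral equation. Carrillo, Martin and Panferov \cite{CMP} introduced the Quasi-Morse potential to extend this method to $n=2,3$. They obtained the form of the profile up to three constants and, for $n=3$, an equation for its radius.

Carrillo, Huang and Martin \cite[Theorems 3.1 and 4.1]{CHM} then determined exactly when these profiles exist for $n=2,3$, and proved uniqueness for $n=3$. They compute $W\star\rho$ for three families of candidates, using an angular integration formula and integrals of products of Bessel functions. They then study the roots of a determinant separately for each family and each dimension.

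The proof given here keeps the differentiation idea of \cite{BT,CMP} and arrives at the same equation for the radius as \cite{CHM}, but uses no result of these papers. Two boundary conditions take the place of the convolution formulas. The usual decreasing energy of a radial differential equation takes the place of the case analysis. The remaining root is unique because a certain derivative has the same sign at every root. Matching with an exterior solution, followed by such a sign argument, was used by Chen, Kong and Wang \cite[Section 2.1]{CKW} for a Keller--Segel model with a single kernel.

Section \ref{sec:bvp} derives the boundary value problem. Section \ref{sec:exist} states and proves the theorem in every dimension, and Section \ref{sec:conc} concludes. Appendix \ref{sec:bessel} lists the textbook facts on Bessel functions that we use.

\section{The Quasi-Morse potential and a boundary value problem in general dimensions}\label{sec:bvp}

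Let $n\ge1$ and $k,C,\ell>0$. We work in the \emph{biologically relevant regime} $\ell<1$, $C\ell^{n-2}>1$, and set
\[
k_1=k,\qquad k_2=k/\ell>k_1,\qquad c=C\ell^{n-2}>1 .
\]
For $j=1,2$, let $G_j$ be the decaying fundamental solution of $k_j^2-\Delta$ on $\mathbb R^n$. It is radial, $G_j>0>G_j'$, both $G_j$ and $G_j'$ decay exponentially, and
\begin{equation}\label{eq:G}
G_j''+\frac{n-1}{r}G_j'=k_j^2G_j,\qquad r>0 .
\end{equation}
The \emph{Quasi-Morse potential} is
\[
W(x)=CG_1(x/\ell)-G_1(x)=cG_2(x)-G_1(x).
\]
As in \cite{CMP,CHM}, the decisive parameter is
\[
A=k^2\,\frac{1-C\ell^n}{C\ell^n-\ell^2}=\frac{k_2^2-ck_1^2}{c-1}.
\]
It is positive exactly when $C\ell^n<1$. Whatever its sign,
\begin{equation}\label{eq:A}
A+k_1^2=\frac{k_2^2-k_1^2}{c-1}>0,\qquad A+k_2^2=c\,(A+k_1^2)>0 .
\end{equation}

The kernels will enter only through the positive functions
\[
\sigma_j(r)=-k_j^2\,\frac{G_j(r)}{G_j'(r)},
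\]
which by \eqref{eq:G} solve the Riccati equation
\begin{equation}\label{eq:ric}
\sigma_j'=\sigma_j^2+\frac{n-1}{r}\sigma_j-k_j^2 .
\end{equation}
The following inequalities are known properties of ratios of Bessel functions (compare \cite[Lemma 4.2]{CHM} and \cite{Segura}). We prove them directly.

\begin{lemma}\label{lem:sigma}
On $(0,\infty)$ we have $\sigma_j\le k_j$, $\ \sigma_1<\sigma_2$ and $\sigma_1/k_1^2>\sigma_2/k_2^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the function $(G_j')^2-k_j^2G_j^2$ has derivative $-2(n-1)(G_j')^2/r\le0$. It vanishes at infinity, so it is nonnegative, which means $\sigma_j\le k_j$.

For $\{i,j\}=\{1,2\}$, integration by parts and \eqref{eq:G} give
\[
-r^{n-1}G_i(r)G_j'(r)=\int_r^\infty\big(G_1'G_2'+k_j^2G_1G_2\big)\,t^{n-1}dt .
\]
Dividing by $r^{n-1}G_1(r)G_2(r)$, we get $k_j^2/\sigma_j=X+k_j^2Y$, where $X(r)$ and $Y(r)$ are positive and do not depend on $j$. Thus $k_j^2/\sigma_j$ is larger for $j=2$, while $1/\sigma_j=X/k_j^2+Y$ is larger for $j=1$.
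\end{proof}

Now let $\rho$ be radial, continuous on $B_R$ and zero outside, and put $u_j=G_j\star\rho$. Since $G_j$ and $\nabla G_j$ are integrable, $u_j$ is a bounded radial $C^1$ function. It solves $(k_j^2-\Delta)u=\rho$ in $\mathbb R^n$ in the sense of distributions, and the Fourier transform shows that there is no other bounded solution. For $r>R$ it is a bounded solution of \eqref{eq:G}, hence a multiple of $G_j$. Therefore $u_j$ solves
\begin{equation}\label{eq:robin}
(k_j^2-\Delta)u=\rho\quad\text{for }r<R,\qquad k_j^2u(R)+\sigma_j(R)u'(R)=0 .
\end{equation}
Conversely, any radial solution $u\in C^2(B_R)$ of \eqref{eq:robin} equals $u_j$ on $B_R$. Indeed, its extension by $u(R)G_j(r)/G_j(R)$ is $C^1$ across $r=R$, and so is a bounded solution in all of $\mathbb R^n$.

\begin{prop}\label{prop:bvp}
For $\rho$ as above, $W\star\rho$ is constant on $B_R$ if and only if $\rho\in C^2(B_R)$ and there is a constant $b$ such that
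\begin{subequations}\label{eq:bvp}
\begin{gather}
\Delta\rho+A\rho=b\quad\text{for }r<R,\label{eq:ode}\\
b+k_j^2\rho(R)+\sigma_j(R)\rho'(R)=0,\qquad j=1,2.\label{eq:bc}
\end{gather}
\end{subequations}
In that case
\begin{equation}\label{eq:affine}
u_j=\frac{\rho+b/k_j^2}{A+k_j^2}\quad\text{on }B_R,\qquad j=1,2.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $cu_2-u_1=D$ on $B_R$. Applying $k_2^2-\Delta$ and, separately, $k_1^2-\Delta$ gives
\[
(c-1)\rho-(k_2^2-k_1^2)u_1=k_2^2D,\qquad
(c-1)\rho-c(k_2^2-k_1^2)u_2=k_1^2D .
\]
By \eqref{eq:A}, this is \eqref{eq:affine} with $b=-k_1^2k_2^2D/(c-1)$. Inserting \eqref{eq:affine} into \eqref{eq:robin} yields \eqref{eq:bvp}. As a radial solution of \eqref{eq:ode}, $\rho$ is smooth up to the boundary.

Conversely, if \eqref{eq:bvp} holds, the right-hand side of \eqref{eq:affine} solves \eqref{eq:robin}, and so equals $u_j$. By \eqref{eq:A}, $\rho$ cancels in $cu_2-u_1$, which leaves a constant.
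\end{proof}

\section{Existence theory of flock profiles in all dimensions}\label{sec:exist}

The cases $n=3$ and $n=2$ of the next statement contain Theorems 3.1 and 4.1 of \cite{CHM}.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $W$ be a Quasi-Morse potential with $\ell<1$ and $C\ell^{n-2}>1$. A flock profile exists if and only if $A>0$, that is, $C\ell^n<1$. When it exists it is unique, and it is strictly positive and strictly decreasing in $r$ on its support.
\end{theorem}

Non-existence and uniqueness both rest on one estimate, which does not depend on the sign of $A$.

\begin{lemma}\label{lem:energy}
Let $\rho$ be a flock profile, with $b$ as in \eqref{eq:bvp}. At every $r\in[0,R]$ where $\rho'(r)=0$,
\[
A\rho(r)>2b>0 .
\]
\end{lemma}

\begin{proof}
Write $p=\rho(R)\ge0$ and $s=-\rho'(R)$. By \eqref{eq:bc} and \eqref{eq:affine},
\begin{equation}\label{eq:edge}
\frac{\sigma_j(R)}{k_j^2}\,s=p+\frac{b}{k_j^2}=(A+k_j^2)\,u_j(R),\qquad j=1,2 .
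\end{equation}
Since $G_j>0$ and $\rho$ is a probability density, $u_j(R)>0$, and hence $s>0$. Subtracting the case $j=2$ from the case $j=1$ and using Lemma \ref{lem:sigma},
\[
b\Big(\frac1{k_1^2}-\frac1{k_2^2}\Big)=s\Big(\frac{\sigma_1(R)}{k_1^2}-\frac{\sigma_2(R)}{k_2^2}\Big)>0 .
\]
Thus $b>0$.

Next consider the energy $E=(\rho')^2+A\rho^2-2b\rho$. It is nonincreasing, because $E'=-2(n-1)(\rho')^2/r$ by \eqref{eq:ode}. From \eqref{eq:edge} and $\sigma_1\le k_1$ we have $b\le k_1s-k_1^2p$, so that
\[
E(R)=s^2+Ap^2-2bp\ \ge\ (s-k_1p)^2+(A+k_1^2)p^2>0 .
\]
Hence $E>0$ on $[0,R]$. Where $\rho'=0$ this reads $\rho\,(A\rho-2b)>0$, and the claim follows from $\rho\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, non-existence for $A\le0$]
A flock profile is smooth and radial near the origin, so $\rho'(0)=0$. Lemma \ref{lem:energy} gives $A\rho(0)>0$, and therefore $A>0$.
\end{proof}

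For $A>0$, let $\phi$ be the smooth radial solution of $\Delta\phi+A\phi=0$ with $\phi(0)=1$, and let $\bar r$ be the first positive zero of $\phi'$ (see Appendix \ref{sec:bessel}). Then $\phi'<0$ on $(0,\bar r)$. Moreover $\phi(\bar r)<0$, since $\phi$ decreases on $[0,\bar r]$ and
\[
A\int_0^{\bar r}\phi\,t^{n-1}dt=-\bar r^{\,n-1}\phi'(\bar r)=0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, existence and uniqueness for $A>0$]
We proceed in four steps.

1. \emph{The boundary conditions.} The radial $C^2$ solutions of \eqref{eq:ode} are $\rho=\mu\phi+b/A$ with $\mu\in\mathbb R$. Substituting $b=A\rho(R)-A\mu\phi(R)$ and $\rho'=\mu\phi'$ turns \eqref{eq:bc} into
\begin{equation}\label{eq:P}
\rho(R)=\mu P_1(R)=\mu P_2(R),\qquad\text{where}\quad P_j=\frac{A\phi-\sigma_j\phi'}{A+k_j^2}.
\end{equation}

2. \emph{The function $P_1-P_2$ has exactly one zero $R^*$ in $(0,\bar r)$, and $P_1(R^*)>0$.} Since $\sigma_j$ is bounded and $\phi'(0)=\phi'(\bar r)=0$,
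\[
P_j(0^+)=\frac{A}{A+k_j^2},\qquad P_j(\bar r)=\frac{A\,\phi(\bar r)}{A+k_j^2}.
\]
So $P_1-P_2$ is positive near $0$ and negative at $\bar r$, and it has a zero in between. At any such zero, the common value $P=P_1=P_2$ satisfies
\[
(k_2^2-k_1^2)P=(A+k_2^2)P_2-(A+k_1^2)P_1=-(\sigma_2-\sigma_1)\phi'>0
\]
by Lemma \ref{lem:sigma}. Furthermore, \eqref{eq:ric} and the equation for $\phi$ give
\begin{align*}
(A+k_j^2)P_j'&=A\phi'-\Big(\sigma_j^2+\frac{n-1}{r}\sigma_j-k_j^2\Big)\phi'+\sigma_j\Big(\frac{n-1}{r}\phi'+A\phi\Big)\\
&=(A+k_j^2)(\phi'+\sigma_jP_j).
\end{align*}
Hence $(P_1-P_2)'=(\sigma_1-\sigma_2)P<0$ at every zero in $(0,\bar r)$, and there can be only one.

3. \emph{Existence.} For $\mu>0$ define
\begin{equation}\label{eq:profile}
\rho(r)=\mu\big(\phi(r)-\phi(R^*)+P_1(R^*)\big)\quad\text{for }0\le r\le R^*,
\end{equation}
and $\rho=0$ for $r>R^*$. By Step 2, $\rho$ decreases strictly on $[0,R^*]$ to the positive value $\mu P_1(R^*)$. Exactly one $\mu$ gives it unit mass. It has the form found in Step 1 and satisfies \eqref{eq:P} with $R=R^*$, so it is a flock profile by Proposition \ref{prop:bvp}.

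4. \emph{Uniqueness.} Let $\rho$ be any flock profile, with support $B_R$. By Proposition \ref{prop:bvp} and Step 1, $\rho=\mu\phi+b/A$ on $B_R$ and \eqref{eq:P} holds. By Lemma \ref{lem:energy}, $\mu\phi=\rho-b/A$ is positive at every zero of $\phi'$ in $[0,R]$. At the origin this gives $\mu>0$. Since $\phi(\bar r)<0$, it then gives $R<\bar r$. Now \eqref{eq:P} and Step 2 force $R=R^*$ and $\rho(R^*)=\mu P_1(R^*)$, so $\rho$ is the profile \eqref{eq:profile}.
\end{proof}

\begin{rem}
By \eqref{eq:A}, the equation $P_1=P_2$ can be written as $(c-1)A\phi=(c\sigma_1-\sigma_2)\phi'$. With $a=\sqrt A$, the radius of the flock is therefore the first positive root of
\[
(c-1)\,a\,J_{\frac n2-1}(aR)=\left(k_2\,\frac{K_{\frac n2-1}(k_2R)}{K_{\frac n2}(k_2R)}-c\,k_1\,\frac{K_{\frac n2-1}(k_1R)}{K_{\frac n2}(k_1R)}\right)J_{\frac n2}(aR).
\]
For $n=2,3$ this is the equation $\det M_+=0$ of \cite{CHM}. The remark after the proof of Theorem 4.1 there names two obstacles to uniqueness in the plane: several roots before $\bar r$, and nonnegative densities attached to later roots. Steps 2 and 4 remove them.
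\end{rem}

\section{Conclusion}\label{sec:conc}

In the biologically relevant regime and in every dimension, the Quasi-Morse potential has exactly one flock profile if $C\ell^n<1$, and none otherwise. The proof rests on the fact that, on the support of a flock, both the attractive and the repulsive potential are affine functions of the density. Their decay at infinity thus becomes a pair of boundary conditions for the density itself. Uniqueness is proved within the class of flock profiles, as in \cite{CHM}. Non-radial equilibria, other supports and dynamical stability are not addressed here.

\appendix
\section{Bessel functions and modified Bessel functions}\label{sec:bessel}

The facts below can be found in \cite[Chapter 10]{DLMF}. Put $\nu=n/2-1$. The fundamental solution of $k_j^2-\Delta$ and its derivative are
\[
G_j(r)=(2\pi)^{-\frac n2}\Big(\frac{k_j}{r}\Big)^{\nu}K_\nu(k_jr),\qquad
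G_j'(r)=-(2\pi)^{-\frac n2}\,k_j\Big(\frac{k_j}{r}\Big)^{\nu}K_{\nu+1}(k_jr).
\]
The first formula gives the scaling $G_1(r/\ell)=\ell^{n-2}G_2(r)$. The functions $K_\nu$ and $K_{\nu+1}$ are positive and decay exponentially. Near the origin $G_j$ and $G_j'$ are $O(r^{1-n})$, so they are integrable on $\mathbb R^n$. A second solution of \eqref{eq:G} is $r^{-\nu}I_\nu(k_jr)$, which is unbounded at infinity.

For $A=a^2$ with $a>0$, the radial solutions of $\Delta\phi+A\phi=0$ that are smooth at the origin are the multiples of
\[
\phi(r)=\Gamma(\nu+1)\Big(\frac{ar}{2}\Big)^{-\nu}J_\nu(ar),\qquad\text{with}\quad
\phi'(r)=-a\,\Gamma(\nu+1)\Big(\frac{ar}{2}\Big)^{-\nu}J_{\nu+1}(ar).
\]
The function $J_{n/2}$ has a first positive zero and is positive before it. This zero is $a\bar r$.

\end{document}
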